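\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\bN{\mathbb N}
\def\bZ{\mathbb Z}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\tom{\tilde\omega}
\def\cM{\mathcal M}

\title[Tandem Walks in Every Dimension]
{Bijections and a Cycle Lemma\\ for Tandem Walks in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chyzak and Yeats gave a bijection between Łukasiewicz walks and tandem walks with long steps in the quarter plane. We show that these two models are the cases of dimension 1 and 2 of a family that can be solved in every dimension, although the reflection principle does not apply to it. We construct single-pass transducers that match excursions in dimension $k$ with walks in dimension $2k$ with a free endpoint and a pair of tableaux, that give a Robinson--Schensted correspondence for long steps, and that move the confining wall. We then prove a product formula that contains both the cycle lemma and the hook length formula, and we show that the complete generating functions are D-finite. The product formula has a continuous counterpart, a ballot theorem for matrices: if positive semidefinite matrices $A_i$ of rank one with $\sum A_i\le I$ arrive at independent uniform times, then their running sum stays below $sI$ at all times $s\in(0,1]$ with probability $\det(I-\sum A_i)$.
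\end{abstract}

\maketitle

\section{Introduction}

\emph{Generalized tandem walks} are the walks in $\bN^2$ whose steps are $(1,-1)$ and the vectors $(-i,j)$ with $i,j\ge0$. The \emph{level} of the step $(-i,j)$ is $i+j$. These walks encode plane bipolar orientations~\cite{KMSW}, and they form one of the few models with long steps that have been solved~\cite{BBM,BFR}. Surprisingly, they are counted like walks on a line. For each $p$, Chyzak and Yeats~\cite{CY} gave a bijection between the tandem walks of level~$p$ with a free endpoint and the \emph{$p$-Łukasiewicz walks}, that is, the excursions on $\bN$ with steps $-1,0,\dots,p$. It is computed by a transducer that reads its input once. Bousquet-Mélou, Fusy, and Raschel~\cite{BFR} obtained another bijection through planar maps, and proved that the generating function is D-finite when the levels are bounded.

For $p=1$, these facts belong to a theory that exists in all dimensions. Tandem walks are then standard Young tableaux with at most three rows. Tableaux with any number of rows are governed by the Robinson--Schensted correspondence, the hook length formula, and the reflection principle~\cite{GZ}. This theory and its probabilistic forms~\cite{OC,BBO,LLP} rest on the symmetry of the steps under a Weyl group, which is lost for $p\ge2$. On the line, the cycle lemma~\cite{Raney} and Bertoin's extension of Pitman's theorem~\cite{Bertoin} do without the symmetry. In the plane there are the results recalled above. We know of no counterpart in higher dimension.

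The present work provides one. A position is a weakly decreasing vector $\nu\in\bZ^d$. A step either subtracts 1 from all entries or adds a horizontal strip of a given size. The walk is confined by a wall to the region $X_{k,l}$ where $\nu_k\ge0\ge\nu_{k+1}$, with $k+l=d$. Łukasiewicz walks live in $X_{1,0}$ and generalized tandem walks in $X_{1,1}$. With strips of size~1, the walks are the standard Young tableaux with at most $d+1$ rows.

Our first result is a transducer that raises the dimension by one (Theorem~\ref{thm:Phi}). Iterating it gives a bijection between excursions in $X_{k,0}$ and walks in $X_{k,k}$ with a free endpoint and a pair of tableaux (Theorem~\ref{thm:halving}). The case $k=1$ is the equinumerosity of~\cite{CY}. Iterating it from dimension~0 gives a Robinson--Schensted correspondence for long steps (Corollary~\ref{cor:RS}). A second transducer shows that the number of excursions does not depend on where the wall is placed (Theorem~\ref{thm:wall}).

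This leads to a closed formula (Theorem~\ref{thm:product}). In each of the $d+1$ regions, the number of excursions that subtract $c$ times and add $m$ distinguishable strips of sizes $p_1,\dots,p_m$, in any order, is
\begin{equation}\label{eq:intro}
\frac{d!\,(c+m)!}{(c+d)!}\;K_{(c^d),(p_1,\dots,p_m)},
\end{equation}
where $K$ is a Kostka number. This is the cycle lemma when $d=1$, and the hook length formula for rectangles when all $p_i$ equal~1. We also prove that the complete generating function is D-finite in every region (Theorem~\ref{thm:dfinite}). Finally, the steps are lattice versions of adding a matrix of rank one and subtracting the identity. This reading leads to an extension of Takács's ballot theorem to noncommuting matrices (Theorem~\ref{thm:matrix}).

The use of single-pass transducers with a stack comes from~\cite{CY}. The scaffoldings of Courtiel, Elvey Price, and Marcovici~\cite{CEM} apply a related idea to bounded domains. Our transducers are assembled from the local rules of Bender and Knuth~\cite{BK} and of Fomin~\cite{Fomin}. The new ingredient is their memory, which is itself a path in a higher-dimensional region.

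\subsection{General setup. Notation}\label{sec:notation}

Let $D_d$ be the set of weakly decreasing vectors of $\bZ^d$. We write $|\alpha|$ for the sum of the entries of $\alpha$, $\one$ for the vector $(1,\dots,1)$, and $\eps_i$ for the $i$th unit vector. Two vectors of $D_d$ \emph{interlace}, written $\alpha\prec\beta$, if
\[ \beta_1\ge\alpha_1\ge\beta_2\ge\alpha_2\ge\dots\ge\beta_d\ge\alpha_d . \]
For $k,l\ge0$ and $d=k+l$, set
\[ X_{k,l}=\{\nu\in D_d : \nu_1,\dots,\nu_k\ge0\ge\nu_{k+1},\dots,\nu_d\}. \]
A vector of $X_{k,l}$ splits into $\nu^+=(\nu_1,\dots,\nu_k)$ and $\nu^-=(\nu_{k+1},\dots,\nu_d)$. Within $X_{k,l}$, we have $\alpha\prec\beta$ if and only if $\alpha^+\prec\beta^+$ and $\alpha^-\prec\beta^-$.

A \emph{label set} is a set $F$ with a \emph{level} function $p:F\to\bN$. There are two kinds of steps, each with both ends in $X_{k,l}$:
\begin{itemize}
\item the \emph{column step} $\nu\to\nu-\one$;
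\item the \emph{face steps} $\nu\to\nu'$ with label $f\in F$, where $\nu\prec\nu'$ and $|\nu'|-|\nu|=p(f)$.
\end{itemize}
Walks start at $0$, and an \emph{excursion} is a walk that ends at~$0$. From $F$ we derive the label set
\[ F'=\{(f,j): f\in F,\ 0\le j\le p(f)\},\qquad p(f,j)=p(f)-j, \]
and we write $F^{(i)}$ for the $i$th iterate of this construction. When $F$ consists of a single label of level~$p$, we recognize the following models.
\begin{itemize}
\item Walks in $X_{1,1}$ with labels in $F$ are the tandem walks of level $p$, in the coordinates $(x,y)=(-\nu_2,\nu_1)$.
\item Excursions in $X_{1,0}$ with labels in $F'$ are the $p$-Łukasiewicz walks.
\item If $p=1$, walks in $X_{k,l}$ are the standard Young tableaux with at most $d+1$ rows. Column steps fill row $k+1$, and face steps fill the other rows.
\end{itemize}

\subsection{Outline of the paper. Contributions}

Section~\ref{sec:local} gives two local rules and introduces ladders, which serve as the memory of both transducers. Section~\ref{sec:raise} raises the dimension and Section~\ref{sec:wall} moves the wall. These three sections are entirely bijective. Section~\ref{sec:count} proves the product formula and D-finiteness. Section~\ref{sec:matrices}, on matrices, can be read independently. Section~\ref{sec:discussion} lists what remains open.

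\subsection{Worked example}

Figure~\ref{fig:example} shows the transducer of Section~\ref{sec:wall} on an excursion in $X_{2,0}$ with three faces of level~2. Its memory is a short increasing path in $X_{2,1}$. The last point of this path records the position of the input walk, and the first point records that of the output walk. The output is the tandem excursion with steps
\[ (0,2),\ (1,-1),\ (1,-1),\ (-1,1),\ (1,-1),\ (-2,0). \]
Each of the two regions contains exactly two excursions of this length and level. This agrees with~\eqref{eq:intro}, which must be divided by $3!$ because the faces are not distinguished.

\begin{figure}[ht]
\small
\begin{tabular}{lc|c|l|c}
input step & position & transition & memory & output $(x,y)$\\ \hline
 & $(0,0)$ & & $(0,0,0)$ & $(0,0)$\\
face & $(2,0)$ & (T4) & $(2,0,0)$ & $(0,2)$\\
face & $(3,1)$ & (T5) & $(1,0,-1),\ (3,1,0)$ & $(1,1)$\\
face & $(3,3)$ & (T5) & $(0,0,-2),\ (2,1,-1),\ (3,3,0)$ & $(2,0)$\\
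column & $(2,2)$ & (T4) & $(1,0,-1),\ (2,2,0)$ & $(1,1)$\\
column & $(1,1)$ & (T5) & $(0,0,-2),\ (1,1,0)$ & $(2,0)$\\
column & $(0,0)$ & (T4) & $(0,0,0)$ & $(0,0)$
\end{tabular}
\caption{\label{fig:example}Moving the wall from $X_{2,0}$ to $X_{1,1}$.}
\end{figure}

\section{Local rules and ladders}\label{sec:local}

In this section $X=X_{k,l}$ with $l\ge1$.

\subsection{Two local rules}

Fix $\alpha$ and $\gamma$ in $D_d$. The condition $\alpha\prec\beta\prec\gamma$ says that each $\beta_i$ lies between $\max(\alpha_i,\gamma_{i+1})$ and $\min(\alpha_{i-1},\gamma_i)$, where $\alpha_0=+\infty$ and $\gamma_{d+1}=-\infty$. The \emph{toggle} of $\beta$ is the vector $\beta^*$ given by
\[ \beta_i^*=\max(\alpha_i,\gamma_{i+1})+\min(\alpha_{i-1},\gamma_i)-\beta_i . \]
This is the Bender--Knuth involution of the set $\{\beta:\alpha\prec\beta\prec\gamma\}$. Summing over $i$ gives
\begin{equation}\label{eq:toggle}
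|\beta^*|-|\alpha|=|\gamma|-|\beta| .
\end{equation}

For $\omega,\nu\in X$, write $\omega\lhd\nu$ if $\omega^+\prec\nu^+$ and $\nu^-\prec\omega^-$. Thus $\omega$ is obtained by moving each part of $\nu$ towards 0 by a horizontal strip. The next lemma exchanges this relation with a face step. On the nonnegative part it uses Fomin's rule, closed up cyclically as in the theory of cylindric tableaux (compare~\cite{Dobner}).

\begin{lemma}\label{lem:exchange}
Fix $\nu,\tom\in X$ and $p\in\bN$. There is an explicit bijection between
\begin{enumerate}[label=\textup{(\roman*)}]
\item the pairs $(\omega,j)\in X\times\bN$ such that $\omega\lhd\nu$, $\omega\prec\tom$, $|\tom|-|\omega|=p-j$, and $j=0$ whenever $\omega-\one\in X$;
\item the vectors $\nu'\in X$ such that $\tom\lhd\nu'$, $\nu\prec\nu'$, and $|\nu'|-|\nu|=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set aside the conditions that involve $p$. The others bear separately on the two parts. On the nonpositive parts they read $\nu^-\prec\omega^-\prec\tom^-$ and $\nu^-\prec\nu'^-\prec\tom^-$, and we let $\nu'^-$ be the toggle of $\omega^-$. If $k=0$, then $j=0$, and \eqref{eq:toggle} ends the proof.

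If $k\ge1$, then $j$ may be positive only when $\omega_k=0$. Hence the map $(\omega^+,j)\mapsto\kappa=\omega^+-j\eps_k$ is a bijection onto the set of $\kappa\in D_k$ with $\kappa\prec\nu^+$ and $\kappa\prec\tom^+$. Put $a_i=\min(\nu_i,\tom_i)$ and $b_i=\max(\nu_i,\tom_i)$. The conditions on $\kappa$ and on $\nu'^+$ are, respectively,
\begin{gather*}
b_{i+1}\le\kappa_i\le a_i\quad(1\le i<k),\qquad \kappa_k\le a_k,\\
b_{i+1}\le\nu'_{i+1}\le a_i\quad(1\le i<k),\qquad \nu'_1\ge b_1 .
\end{gather*}
So the formula $\nu'_{i+1}=a_i+b_{i+1}-\kappa_i$, with indices taken modulo $k$, is a bijection. It gives $|\nu'^+|+|\kappa|=|\nu^+|+|\tom^+|$. Together with~\eqref{eq:toggle}, this yields $|\nu'|-|\nu|=|\tom|-|\omega|+j$, so the conditions involving $p$ correspond.
\end{proof}

\subsection{Ladders}

Let $W=\{\omega\in X:\omega_{k+1}=0\}$. Deleting entry $k+1$ identifies $W$ with $X_{k,l-1}$, and we call the steps of $X_{k,l-1}$ \emph{$W$-steps}. A face $W$-step is a face step of $X$ with both ends in $W$. The column $W$-step is $\tau\to\tau-\one+\eps_{k+1}$.

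Fix a label set $G$. A \emph{rung} with label $g\in G$ is a pair $\alpha\to\beta$ of elements of $X$ such that
\[ \alpha\prec\beta-\one\qquad\text{and}\qquad|\beta-\one|-|\alpha|=p(g)-1 . \]
A \emph{ladder} is a possibly empty sequence of consecutive rungs, leading from a point $\omega\in X$, its \emph{foot}, to a point $\tau\in W$, its \emph{top}. A rung increases every entry by at least~1. Consequently:
\begin{enumerate}[label=(L\arabic*)]
\item a ladder is empty if and only if its foot lies in $W$;
\item if $k\ge1$, a ladder whose top satisfies $\tau_k=0$ is empty.
\end{enumerate}

Both transducers begin by converting a $W$-step at the top of the ladder into a face step at its foot.

\begin{proposition}\label{prop:descend}
Fix $\omega\in X$ and $\tau'\in W$. There is an explicit bijection, preserving the multiset of labels, between
\begin{enumerate}[label=\textup{(\Alph*)}]
\item the pairs made of a ladder from $\omega$ to some $\tau$ and a $W$-step $\tau\to\tau'$, other than an empty ladder with a column step;
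\item the pairs made of a face step from $\omega$ to some $\tom\in X$ and a ladder from $\tom$ to $\tau'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let (C) be the set of sequences of rungs from $\omega$ to some $\beta\in X$, followed by a face step $\beta\to\tau'$. The elements of (C) with $\beta\in W$ are exactly the elements of (A) that end with a face step.

The other elements of (A) end with a rung $\beta\to\tau$, with label $g$ say, and a column step, so that $\tau-\one=\tau'-\eps_{k+1}$. Replace these two by the face step $\beta\to\tau'$ with label~$g$. The vectors $\tau-\one$ and $\tau'$ differ only in entry $k+1$, which is $-1$ in the first and $0$ in the second. Since $\beta\in X$, it follows that
\[ \beta\prec\tau-\one\iff\beta\prec\tau'\text{ and }\beta_{k+1}\le-1 . \]
The sizes match, as $|\tau'|=|\tau-\one|+1$. Conversely, suppose that the right-hand side holds and define $\tau=\tau'+\one-\eps_{k+1}$. Its entries of index greater than $k+1$ are at most $\beta_{k+1}+1\le0$, so $\tau\in W$. We have thus reached each element of (C) with $\beta\notin W$ exactly once, and (A) is in bijection with~(C).

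To pass from (C) to (B), move the face step down through the rungs, one at a time. A rung $\alpha\to\beta$ followed by a face step $\beta\to\gamma$ gives $\alpha\prec\beta-\one\prec\gamma-\one$. Let $\beta^*$ be the toggle of $\beta-\one$ in this chain. By~\eqref{eq:toggle}, $\alpha\to\beta^*$ is a face step and $\beta^*\to\gamma$ is a rung, with the same labels as the face step and the rung we started from. The move is reversible. In both directions the middle point lies entrywise between $\alpha$ and $\gamma$, hence in~$X$.
\end{proof}

\section{Raising the dimension}\label{sec:raise}

\subsection{Construction of the map}

Keep $X=X_{k,l}$ with $l\ge1$, and fix a label set $F$. The transducer reads a walk in $W\simeq X_{k,l-1}$ with labels in $F'$, and writes a walk in $X$ with labels in $F$. For $\nu\in X$ and $\tau\in W$, let $\cM(\nu,\tau)$ be the set of ladders with labels in $F'$, with top $\tau$, and with a foot $\omega\lhd\nu$. When the input is at $\tau$ and the output is at $\nu$, the memory is an element of $\cM(\nu,\tau)$.

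Suppose that the memory is $L$, with foot $\omega$, and that the step $\tau\to\tau'$ is read. The output step and the new memory $L'$ are chosen as follows.
\begin{enumerate}
\item[(T1)] If $L$ is empty and the input is a column step, write a column step. Let $L'$ be the empty ladder at $\tau'$.
\end{enumerate}
In all other cases, Proposition~\ref{prop:descend} gives a face step $\omega\to\tom$ with some label $(f,j)$, and a ladder $\tilde L$ from $\tom$ to $\tau'$.
\begin{enumerate}
\item[(T2)] If $j\ge1$ and $\omega-\one\in X$, write a column step. Let $L'$ be the rung $\omega-\one\to\tom$ with label $(f,j-1)$, followed by $\tilde L$.
\item[(T3)] Otherwise, Lemma~\ref{lem:exchange} with $p=p(f)$ turns $(\omega,j)$ into a vector $\nu'$. Write the face step $\nu\to\nu'$ with label $f$, and let $L'=\tilde L$.
\end{enumerate}

\begin{proposition}\label{prop:reversible}
Fix $\nu\in X$ and $\tau'\in W$. The transitions define a bijection from the pairs $(L,\tau\to\tau')$ with $L\in\cM(\nu,\tau)$ onto the pairs $(\nu\to\nu',L')$ with $L'\in\cM(\nu',\tau')$.
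\end{proposition}

\begin{proof}
We split the target set into three parts.

\emph{A column step, with $L'$ empty.} In (T1) we have $\tau\lhd\nu$ and $\tau'=\tau-\one+\eps_{k+1}\in W$. If $k\ge1$, then $\nu_k\ge\tau_k\ge1$, so $\nu-\one\in X$ in all cases. The relations $\tau\lhd\nu$ and $\tau'\lhd\nu-\one$ consist of the same inequalities, except for $\nu_{k+1}\le0$ in the first and $\nu_{k+1}-1\le0$ in the second. Both of these hold. Conversely, given $\tau'\lhd\nu-\one$, the vector $\tau=\tau'+\one-\eps_{k+1}$ lies in $W$, because its entries of index greater than $k+1$ are at most $\nu_{k+1}\le0$. So (T1) is a bijection onto this part.

\emph{A column step, with $L'$ nonempty.} In (T2) we again have $\nu-\one\in X$, and $\omega-\one\lhd\nu-\one$. A face step $\omega\to\tom$ with label $(f,j)$ satisfies the same conditions as a rung $\omega-\one\to\tom$ with label $(f,j-1)$. Conversely, let $L'$ be nonempty, with foot $\omega'\lhd\nu-\one$. By (L1), $\omega=\omega'+\one$ lies in $X$, and $\omega\lhd\nu$. The first rung of $L'$ has a label of positive level, which is therefore $(f,j-1)$ for a unique $(f,j)\in F'$ with $j\ge1$. By Proposition~\ref{prop:descend}, (T2) is a bijection onto this part.

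\emph{A face step.} By Lemma~\ref{lem:exchange} and Proposition~\ref{prop:descend}, (T3) is a bijection onto this part.
\end{proof}

\subsection{Properties of the constructed walks}

The relation $\omega\lhd0$ forces $\omega=0$. By (L1), the only possible memory at $\nu=0$ is the empty ladder at~$0$. Let $\Phi_{k,l}$ be the map that starts from this memory, reads a walk, and returns the output walk together with the final memory.

\begin{theorem}\label{thm:Phi}
For every $\tau\in X_{k,l-1}$, the map $\Phi_{k,l}$ is a bijection between
\begin{itemize}
\item the walks of length $n$ in $X_{k,l-1}$ with labels in $F'$ that end at $\tau$, and
\item the pairs $(w,L)$, where $w$ is a walk of length $n$ in $X_{k,l}$ with labels in $F$ and any endpoint $\nu$, and $L\in\cM(\nu,\tau)$.
\end{itemize}
The elements of $F$ that occur in the input are, with multiplicities, those that occur in $w$ and in~$L$.
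\end{theorem}

\begin{proof}
The case $n=0$ has just been checked, and Proposition~\ref{prop:reversible} gives the induction step. No transition creates or destroys an occurrence of an element of~$F$.
\end{proof}

The inverse map reads $w$ from right to left. Each step read causes exactly one step to be written, so the transducers $\Phi_{k,1},\dots,\Phi_{k,l}$ can be run in series, still in a single pass. The composite reads a walk in $X_{k,0}$ with labels in $F^{(l)}$. It returns a walk in $X_{k,l}$ with labels in $F$, together with $l$ ladders.

\begin{theorem}\label{thm:halving}
Let $k\ge1$. The composite of $\Phi_{k,1},\dots,\Phi_{k,k}$ is a bijection between
\begin{itemize}
\item the excursions of length $n$ in $X_{k,0}$ with labels in $F^{(k)}$, and
\item the triples $(w,P,P')$, where $w$ is a walk of length $n$ in $X_{k,k}$ with labels in $F$ and any endpoint $\nu$, and $P$ and $P'$ are semistandard tableaux with entries in $\{1,\dots,k\}$, of shapes $(\nu_1,\dots,\nu_k)$ and $(-\nu_{2k},\dots,-\nu_{k+1})$.
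\end{itemize}
It preserves the number of column steps and the number of occurrences of each element of~$F$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Phi}, the excursions are in bijection with the following data: endpoints $\nu^{(i)}\in X_{k,i}$ for $0\le i\le k$, with $\nu^{(0)}=0$; ladders $L_i\in\cM(\nu^{(i)},\nu^{(i-1)})$ for $1\le i\le k$; and a walk $w$ ending at $\nu^{(k)}$. Let $\lambda^{(i)}$ be the nonnegative part of $\nu^{(i)}$. Let $\mu^{(i)}$ be the partition, with at most $i$ parts, obtained by negating and reversing its nonpositive part.

We claim that $\lambda^{(i)}$ has at most $i$ nonzero entries and that $L_i$ is empty. The first statement holds for $i=0$. If it holds for $i-1<k$, then $\lambda^{(i-1)}_k=0$, so $L_i$ is empty by~(L2). Its foot is then $\nu^{(i-1)}$, seen in $W$. The condition on the foot says that $\lambda^{(i)}/\lambda^{(i-1)}$ and $\mu^{(i)}/\mu^{(i-1)}$ are horizontal strips. This proves the claim.

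The data other than $w$ thus reduce to two arbitrary chains of $k$ horizontal strips starting from the empty partition, that is, to two semistandard tableaux. As the ladders are empty, all labels occur in~$w$.
\end{proof}

For $k=1$ there is just one tableau of each shape. Theorem~\ref{thm:halving} then matches Łukasiewicz walks with tandem walks, as in~\cite{CY,BFR}.

At the other extreme, $X_{0,0}$ is a single point, at which the column step and the faces of level 0 are loops. A walk in $X_{0,0}$ with labels in $F^{(d)}$ is therefore an arbitrary word on the alphabet
\[ \mathcal A=\{\text{column}\}\cup\{(f,j_1,\dots,j_d)\in F\times\bN^d: j_1+\dots+j_d=p(f)\}. \]

\begin{corollary}\label{cor:RS}
There are sets $\mathcal P(\nu)$, independent of $n$, and a single-pass bijection from $\mathcal A^n$ onto the pairs $(w,P)$, where $w$ is a walk of length $n$ in $X_{0,d}$ with labels in $F$ and any endpoint $\nu$, and $P\in\mathcal P(\nu)$.
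\end{corollary}

\begin{proof}
Compose $\Phi_{0,1},\dots,\Phi_{0,d}$, and let $\mathcal P(\nu)$ be the set of possible final memories, intermediate endpoints included.
\end{proof}

For a single label of level 1, the alphabet has $d+1$ letters and $w$ is a standard tableau with at most $d+1$ rows, as in the Robinson--Schensted correspondence. For any finite $F$, the corollary also gives a theorem of Pitman type. If the letters are independent and uniform, a given output of length $n$ ending at $\nu$ has probability $\#\mathcal P(\nu)/(\#\mathcal A)^n$. So the output is a Markov chain, namely a Doob transform of the confined walk.

\section{Moving the wall}\label{sec:wall}

Let $k\ge1$ and $l\ge0$. We apply Section~\ref{sec:local} in $X=X_{k,l+1}$, with $G=F$. This region contains $W\simeq X_{k,l}$. It also contains $W'=\{\omega\in X:\omega_k=0\}$, which is identified with $X_{k-1,l+1}$ by deleting entry~$k$. The face steps of $W'$ are the face steps of $X$ with both ends in $W'$, and its column step is $\omega\to\omega-\one+\eps_k$.

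The second transducer reads a walk in $W$ and writes a walk in $W'$, both with labels in $F$. Its memory is a ladder from the output position $\omega\in W'$ to the input position $\tau\in W$. Initially it is the empty ladder at~$0$.

If the ladder is empty, then $\tau_k=\omega_k=0$, and the next input step cannot be a column step. So Proposition~\ref{prop:descend} always applies. It gives a face step $\omega\to\tom$ with some label $f$, and a ladder $\tilde L$ from $\tom$ to the new input position.
\begin{enumerate}
\item[(T4)] If $\tom_k=0$, write the face step $\omega\to\tom$, and let $L'=\tilde L$.
\item[(T5)] If $\tom_k\ge1$, write the column step $\omega\to\omega'=\omega-\one+\eps_k$. Let $L'$ be the rung $\omega'\to\tom$ with label $f$, followed by $\tilde L$.
\end{enumerate}
Let $\Psi_{k,l}$ be the map that returns the output walk and the final memory.

\begin{theorem}\label{thm:wall}
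The map $\Psi_{k,l}$ is a bijection between the walks of length $n$ in $X_{k,l}$ that end at $\tau$, and the pairs made of a walk of length $n$ in $X_{k-1,l+1}$ and a ladder from its endpoint to $\tau$. It preserves the multiset of labels.

In particular, if $\tau$ lies in both regions, then $\Psi_{k,l}$ is a bijection between the walks from $0$ to $\tau$ in $X_{k,l}$ and those in $X_{k-1,l+1}$. The number of excursions with a given length and given labels is the same in all $d+1$ regions of dimension~$d$.
\end{theorem}

\begin{proof}
By (L1), the only ladder with foot $0$ is empty. As for Theorem~\ref{thm:Phi}, it suffices to show that each pair made of a $W'$-step from $\omega$ and a ladder from its endpoint is produced exactly once. For face steps this is clear from (T4) and Proposition~\ref{prop:descend}.

For column steps, let $\omega\in W'$, $\tom\in X$, and $\omega'=\omega-\one+\eps_k$. We have
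\[ \omega\prec\tom\text{ and }\tom_k\ge1\iff\omega'\in W'\text{ and }\omega'\prec\tom-\one . \]
Indeed, the interlacing inequalities that do not involve $\omega_k$ or $\omega'_k$ are the same on both sides. The inequality $\omega'_k\le\tom_k-1$ says that $\tom_k\ge1$. The inequalities $\tom_{k+1}\le\omega_k$ and $\tom_{k+1}-1\le\omega'_k$ always hold. If $k\ge2$, the left-hand side gives $\omega_{k-1}\ge\tom_k\ge1$, which ensures $\omega'\in W'$.

Since $|\tom-\one|-|\omega'|=|\tom|-|\omega|-1$, the face steps treated by (T5) correspond exactly to the rungs starting at $\omega'$. Moreover $\omega'_{k+1}\le-1$, so by (L1) every ladder with foot $\omega'$ does begin with a rung. This proves the first statement.

If $\tau$ lies in both regions, then $\tau_k=0$, and the final ladder is empty by~(L2).
\end{proof}

\section{Enumeration}\label{sec:count}

In this section $F$ is finite and each label $f$ has a weight $z_f$. We work with Laurent polynomials in $u_1,\dots,u_d$. Write $\partial_j=\partial/\partial u_j$ and $e=u_1\cdots u_d$, and let $h_p$ be the complete symmetric polynomial of degree~$p$. The antisymmetric Laurent polynomials have the basis
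\[ a_\nu=\det\bigl(u_j^{\nu_i-i}\bigr)_{1\le i,j\le d},\qquad\nu\in D_d, \]
and $\Delta=a_{d\one}=e^da_0$ is the Vandermonde determinant. Clearly $a_\nu/e=a_{\nu-\one}$. By Pieri's rule~\cite[Section~7.15]{Stanley}, $h_pa_\nu$ is the sum of the $a_{\nu'}$ with $\nu\prec\nu'$ and $|\nu'|-|\nu|=p$. So multiplication by
\[ S=\frac1e+H,\qquad H=\sum_{f\in F}z_fh_{p(f)}, \]
performs one step of the walk on $D_d$, with no wall.

\subsection{A differential identity}

\begin{lemma}\label{lem:diff}
For every $n\ge0$,
\[ \partial_1\cdots\partial_d\bigl(\Delta S^{n+d}\bigr)=(n+1)\cdots(n+d)\,\Delta\,S^n\prod_{j=1}^d\partial_jS . \]
\end{lemma}

The proof goes through a rectangular form of Borchardt's identity. Such forms are known (see for instance~\cite{HK}), and we prove the one we need.

\begin{proof}
We prove more generally that
\begin{equation}\label{eq:polar}
\partial_1\cdots\partial_d\bigl(\Delta S_1\cdots S_N\bigr)=\Delta\sum_\iota\prod_{j=1}^d\partial_jS_{\iota(j)}\prod_{i\notin\operatorname{im}\iota}S_i
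\end{equation}
whenever each $S_i$ is a linear combination of $1/e$ and of the $h_p$. Here $\iota$ ranges over the injections from $\{1,\dots,d\}$ to $\{1,\dots,N\}$. Both sides are multilinear in the $S_i$. The function $R_\xi=\prod_j(\xi-u_j)^{-1}$ equals $(-1)^d/e$ at $\xi=0$, and its expansion at $\xi=\infty$ has the $h_p$ as coefficients. It is thus enough to treat $S_i=R_{\xi_i}$.

Put $\eta(u)=\sum_{i=1}^N(\xi_i-u)^{-1}$, and let $q_1,\dots,q_d$ be a basis of the polynomials of degree less than~$d$. Differentiating the determinant column by column shows that the left-hand side of~\eqref{eq:polar}, divided by $\Delta S_1\cdots S_N$, is
\[ B_N(u_1,\dots,u_d)=\frac{\det\bigl((q_i'+\eta q_i)(u_j)\bigr)}{\det\bigl(q_i(u_j)\bigr)} . \]
This ratio does not depend on the basis. We must show that it equals $\sum_\iota\prod_j(\xi_{\iota(j)}-u_j)^{-1}$. Both are 1 if $d=0$. Both are 0 if $N=0<d$, as one sees by taking $q_1=1$.

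As a function of $\xi_N$, $B_N$ has at most simple poles, at the $u_j$, and tends to $B_{N-1}$ at infinity. Its residue at $u_j$ is obtained by replacing column $j$ of the numerator by $(q_i(u_j))_i$ and setting $\xi_N=u_j$ in the other columns. Choose the basis made of $1$ and of the polynomials $(u-u_j)q$, where $q$ runs over a basis in degree less than $d-1$. Column $j$ of both determinants becomes $(1,0,\dots,0)$. If $\tilde\eta$ denotes $\eta$ without its last term, then
\[ \bigl((u-u_j)q\bigr)'+\Bigl(\tilde\eta+\frac1{u_j-u}\Bigr)(u-u_j)q=(u-u_j)(q'+\tilde\eta q). \]
The residue is therefore $B_{N-1}$ with the variable $u_j$ omitted, and
\[ B_N(u_1,\dots,u_d)=B_{N-1}(u_1,\dots,u_d)+\sum_{j=1}^d\frac{B_{N-1}(u_1,\dots,\widehat{u_j},\dots,u_d)}{\xi_N-u_j}. \]
The sum over injections satisfies the same recurrence, as one sees by looking at the preimage of~$N$.
\end{proof}

\subsection{A cycle lemma in dimension $d$}

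Let $K_{\sigma,(p_1,\dots,p_m)}$ be the number of semistandard tableaux of shape $\sigma$ and content $(p_1,\dots,p_m)$. We take it to be 0 if $\sigma$ has a negative entry.

\begin{theorem}\label{thm:product}
Let $\nu\in X_{k,l}$ have no positive entry, and let $f_1,\dots,f_m$ be distinct labels, of levels $p_1,\dots,p_m$. The number of walks from $0$ to $\nu$ in $X_{k,l}$ made of $c$ column steps and one face step with each label $f_i$, in any order, is
\[ \frac{(c+m)!}{(c+d)!}\;K_{\nu+c\one,(p_1,\dots,p_m)}\prod_{i=1}^d(i-\nu_i). \]
\end{theorem}

\begin{proof}
The first $k$ entries of $\nu$ vanish, so $k$ applications of Theorem~\ref{thm:wall} reduce the statement to the region $X_{0,d}$. Set
\[ V_n=\Delta S^n\prod_{j=1}^d(-u_j\partial_jS). \]
We claim that, for $\nu\in X_{0,d}$, the coefficient $[a_\nu]V_n$ is the total weight of the walks of length $n$ from $0$ to $\nu$ in $X_{0,d}$.

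First, $V_0=a_0\prod_j(1-e\,u_j\partial_jH)$. Thus $V_0-a_0$ is the product of $e\,a_0$ by a symmetric polynomial, and involves only $a_\nu$ with positive entries. This proves the claim for $n=0$.

Next, the operator $\prod_j(-u_j\partial_j)$ multiplies $a_\nu$ by $\prod_i(i-\nu_i)$. So Lemma~\ref{lem:diff} gives, for all $\nu\in D_d$,
\begin{equation}\label{eq:Vn}
[a_\nu]V_n=\frac{\prod_{i}(i-\nu_i)}{(n+1)\cdots(n+d)}\,[a_\nu]\,\Delta S^{n+d}.
\end{equation}
This vanishes when $\nu_1=1$. Now a step can enter $X_{0,d}$ from outside only if it is a column step starting from a point with $\nu_1=1$. Hence the relation $V_{n+1}=SV_n$, read on $X_{0,d}$, is the recurrence for confined walks. The claim follows.

Finally, take $n=c+m$ and extract the coefficient of $z_{f_1}\cdots z_{f_m}$ in~\eqref{eq:Vn}. In $\Delta S^{n+d}$, this coefficient is
\[ \frac{(n+d)!}{(c+d)!}\,a_{-c\one}\,h_{p_1}\cdots h_{p_m}, \]
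and $[a_\nu]\,a_{-c\one}h_{p_1}\cdots h_{p_m}=K_{\nu+c\one,(p_1,\dots,p_m)}$ by Pieri's rule.
\end{proof}

If some labels are repeated, one divides by the factorials of their multiplicities. The case $\nu=0$ is~\eqref{eq:intro}.

The theorem can be read as a ballot theorem. Put $\sigma=\nu+c\one$. Without the wall, the same steps form $K_{\sigma,(p_1,\dots,p_m)}(c+m)!/c!$ walks from $0$ to $\nu$. A uniformly chosen one stays in $X_{k,l}$ with probability
\begin{equation}\label{eq:ballot}
\prod_{i=1}^d\Bigl(1-\frac{\sigma_i}{c+i}\Bigr),
\end{equation}
whatever the levels are. For excursions, this probability is $1/\binom{c+d}{d}$.

\begin{example}
Several classical formulas are special cases.
\begin{itemize}
\item For $d=1$, we get Raney's formula $(c+m)!/(c+1)!$ for Łukasiewicz walks with prescribed steps~\cite{Raney}.
\item For $k=0$ and a single label of level 1, the walks are the standard tableaux of shape $(c,\sigma_1,\dots,\sigma_d)$. Formula~\eqref{eq:ballot} accounts for the hooks of the first row, and the hook length formula follows by induction on the number of rows.
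\item For $X_{1,1}$, the formula counts plane bipolar orientations with prescribed face degrees, through~\cite{KMSW}. With a single label of level 2 and $c=m=0,\dots,5$, it gives $1,0,1,2,14,72$, in agreement with the recurrence for quadrangulations in~\cite{BFR}.
\item Take one label of each level, and sum over the levels of $m\ge d$ faces. By the hook content formula, the excursions with $c$ column steps are as many as the plane partitions in a box of size $c\times(d+1)\times(m-d)$. These are the Narayana numbers for $d=1$ and the summands of the Baxter numbers for $d=2$.
\end{itemize}
\end{example}

\subsection{Nature of the generating functions}

Over a field of characteristic zero, \emph{binomial sums} form the smallest algebra of arrays with integer indices that contains the Kronecker delta, the geometric sequences, and the binomial coefficients, and is closed under affine changes of indices and under summation between affine bounds. This algebra contains the indicator functions of integer linear inequalities. The generating series of a binomial sum over $\bN^r$ is D-finite~\cite{BLS,Lipshitz}. By the multinomial theorem, the coefficient of $u^\alpha$ in the $n$th power of a fixed Laurent polynomial is a binomial sum in $(n,\alpha)$, for $n\ge0$.

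Let the weights $z_f$ lie in such a field, and let $q_{k,l}(n,\nu)$ be the total weight of the walks of length $n$ from $0$ to $\nu$ in $X_{k,l}$.

\begin{theorem}\label{thm:dfinite}
For all $k$ and $l$, the array $q_{k,l}$ is a binomial sum. The complete generating function
\[ \sum_{n\ge0}\ \sum_{\nu\in X_{k,l}}q_{k,l}(n,\nu)\,t^n\,x_1^{\nu_1}\cdots x_k^{\nu_k}\,x_{k+1}^{-\nu_{k+1}}\cdots x_d^{-\nu_d} \]
is D-finite.
\end{theorem}

\begin{proof}
We use induction on $k$, for fixed $d$. For $\nu\in X_{0,d}$, the proof of Theorem~\ref{thm:product} shows that $q_{0,d}(n,\nu)$ is the coefficient of $\prod_iu_i^{\nu_i-i}$ in $V_0S^n$. This is a binomial sum.

Let $k\ge1$, and let $\rho(r,\omega,\tau)$ be the total weight of the ladders in $X_{k,l+1}$ with $r$ rungs, foot $\omega\in W'$, and top $\tau\in W$. Entries increase along a ladder, so its intermediate points automatically lie in $X_{k,l+1}$. Pieri's rule in $d+1$ variables therefore gives
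\[ \rho(r,\omega,\tau)=[a_\tau]\ a_\omega\,\Bigl(e\sum_{p(f)\ge1}z_fh_{p(f)-1}\Bigr)^r . \]
Expanding the determinant $a_\omega$ shows that $\rho$ is a binomial sum. By Theorem~\ref{thm:wall},
\[ q_{k,l}(n,\tau)=\sum_{r=0}^n\ \sum_{\omega\in W'}q_{k-1,l+1}(n,\omega)\,\rho(r,\omega,\tau). \]
The entries of $\omega$ can be restricted to an interval with bounds linear in $n$. So $q_{k,l}$ is a binomial sum.
\end{proof}

\section{Alternate interpretation via matrices}\label{sec:matrices}

Think of $\nu$ as the spectrum of a Hermitian matrix of size $d$. Adding a positive semidefinite matrix of rank one produces an interlacing spectrum, as a face step does. Subtracting the identity is the column step. Staying in $X_{k,l}$ means keeping the signature $(k,l)$, so the quarter plane of tandem walks plays the part of the indefinite $2\times2$ matrices. In this dictionary, \eqref{eq:ballot} resembles a determinant. The following theorem makes the resemblance exact. The matrices in it are arbitrary: they need not commute, and their directions need not be random.

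\begin{theorem}\label{thm:matrix}
Let $A_1,\dots,A_m$ be positive semidefinite Hermitian matrices of rank at most one, with sum $A$, such that $I-A$ is positive semidefinite. Let $\theta_1,\dots,\theta_m$ be independent and uniform on $(0,1)$, and set $A(s)=\sum_{\theta_i\le s}A_i$. Then
\[ \mathbb P\bigl(sI-A(s)\text{ is positive definite for all }s\in(0,1]\bigr)=\det(I-A). \]
\end{theorem}

For matrices of size one this is Takács's ballot theorem~\cite{Takacs}. We combine its classical proof by a reverse martingale with the fact that a determinant is affine in each perturbation of rank one, which is also a key to~\cite{MSS}.

\begin{proof}
If $I-A$ is singular, both sides vanish. So assume that $\|A\|<1$. Write $A_i=v_iv_i^*$, and let $\gamma_J$ be the Gram determinant of $(v_i)_{i\in J}$. Expanding in principal minors gives
\[ M(s):=\det\Bigl(I-\frac{A(s)}s\Bigr)=\sum_{J\subseteq\{1,\dots,m\}}(-1)^{\#J}\gamma_J\prod_{i\in J}\frac{1_{\{\theta_i\le s\}}}{s}. \]
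Let $\mathcal G_s$ be the $\sigma$-field generated by the variables $\max(\theta_i,s)$. Given $\mathcal G_s$, those $\theta_i$ that are at most $s$ are independent and uniform on $(0,s)$. Hence $\mathbb E[M(r)\mid\mathcal G_s]=M(s)$ for $0<r<s$, and $M$ is a martingale as $s$ decreases.

Call $s\in(0,1]$ \emph{bad} if $s\le\|A(s)\|$. Let $T$ be the supremum of the bad times, with $T=0$ if there is none. We need $\mathbb P(T=0)$. Suppose that $T>0$. As $\|A(s)\|$ is nondecreasing, $T\le\|A(T)\|<1$. For $s$ slightly larger than $T$, we have $A(s)=A(T)$ and $s$ is not bad, so $\|A(T)\|\le T$. Thus $T$ is the largest eigenvalue of $A(T)$, and $M(T)=0$.

In particular, the positive values of $T$ lie in the finite, deterministic set of norms of the subsums of the $A_i$. Let $\delta\in(0,1)$ be smaller than all the nonzero norms. For $s>0$, the event $\{T=s\}$ belongs to $\mathcal G_s$. So $\max(T,\delta)$ is a stopping time with finitely many values, and
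\[ \det(I-A)=M(1)=\mathbb E\bigl[M(\delta)\,1_{\{T=0\}}\bigr]. \]
On $\{T=0\}$ we have $0\le M(\delta)\le1$, and $M(\delta)=1$ as soon as $\delta<\min_i\theta_i$. Letting $\delta$ tend to $0$ ends the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison to the planar case}

The map $\Phi_{1,1}$ relates the same two sets as the bijection of~\cite{CY}, and its rungs correspond to the stack letters $a_{\ell,m}$ used there. We do not claim that the two maps coincide: the transducer of~\cite{CY} acts on the top of its stack only, whereas ours passes a step through the whole ladder. In $X_{1,1}$ the interlacing condition is automatic. In the other regions of dimension at least~2, it restricts the long face steps, as it does for nonintersecting paths. Our models are therefore not orthant walks with a fixed step set in the sense of~\cite{BBM}, and the latter are not addressed here.

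\subsection{Standard Young tableaux of bounded height}

Chyzak and Yeats asked for a single-pass transducer between tableaux of bounded height and the coloured Motzkin walks of~\cite{EFHH}. For a single label of level 1, every rung is $\omega\to\omega+\one$, so our transducers need only a bounded number of integer counters, and they apply to tableaux of any fixed height. But Theorem~\ref{thm:halving} weights each endpoint by a number of pairs of tableaux, while the identity of~\cite{EFHH} gives each endpoint weight~1. For heights above three, our transducers thus do not answer that particular question.

\subsection{A bijective cycle lemma}

The proof of Theorem~\ref{thm:product} is bijective only in its reduction to $X_{0,d}$. For excursions, \eqref{eq:Vn} says that the walks of length $n+d$ from $d\one$ to $0$, with no wall, are $\binom{n+d}{d}$ times as many as the confined excursions of length~$n$. Cyclic shifts explain this when $d=1$. We do not know what replaces them in general.

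\end{document}
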